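\documentclass[oneside,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\oo}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\lc}{\operatorname{LC}}
\newcommand{\conv}{\operatorname{conv}}

\begin{document}

\title{A short proof of the Riesz theorem for log-concave functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Rotem represents every linear increasing functional on the log-concave functions on $\RR^n$, subject to a non-degeneracy condition and a continuity condition, by two measures: one on $\RR^n$ and one on the unit sphere. The original proof constructs these measures one after the other, and separates them by studying convex functions at infinity.

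We give a short proof which produces both at once. The functional is pulled back to convex bodies in $\RR^{n+1}$, where a classical argument represents it by a single measure. This measure lives on a closed hemisphere, and its parts on the open hemisphere and on the equator are Rotem's two measures. His representation theorem for super-coercive functions follows as a corollary.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Our starting point is the Riesz representation theorem, which we need only for compact spaces (see Section 7.1 of \cite{Folland}):

\begin{thm}\label{thm:riesz}
If $X$ is a compact metric space, then every positive linear functional on $C(X)$ is given by integration against a unique finite Borel measure on $X$.
\end{thm}

Throughout the paper all measures are positive.

Theorem \ref{thm:riesz} has a well known counterpart in convex geometry. Write $\KK^d$ for the family of convex bodies in $\RR^d$, by which we mean non-empty compact convex sets. The support function of a non-empty set $L\subseteq\RR^d$ is $h_L(y)=\sup_{x\in L}\langle x,y\rangle$. It satisfies $h_{\alpha L+\beta M}=\alpha h_L+\beta h_M$ for $\alpha,\beta>0$, and for convex bodies $h_L\le h_M$ is equivalent to $L\subseteq M$. A functional $G$ on $\KK^d$ is called \emph{linear} if $G(\alpha L+\beta M)=\alpha G(L)+\beta G(M)$ for all $\alpha,\beta>0$, and \emph{increasing} if $L\subseteq M$ implies $G(L)\le G(M)$.

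\begin{thm}\label{thm:bodies}
For every linear increasing $G:\KK^d\to\RR$ there is exactly one finite Borel measure $\sigma$ on the unit sphere $\Sph^{d-1}$ with $G(L)=\int h_L\dd\sigma$ for all $L\in\KK^d$.
\end{thm}

This goes back to Alexandrov's construction of mixed area measures; see the introduction of \cite{Rotem} for its history. We include the standard proof. It uses the lattice form of the Stone--Weierstrass theorem (Section 4.7 of \cite{Folland}): for compact $X$, a linear subspace of $C(X)$ is dense if it contains the constants, separates points and is closed under $u\mapsto u_+=\max(u,0)$.

\begin{proof}
The subspace $E=\{h_L-h_M:\ L,M\in\KK^d\}$ of $C(\Sph^{d-1})$ contains the constants and the linear functions, and $(h_L-h_M)_+=h_{\conv(L\cup M)}-h_M$. So $E$ is dense, and uniqueness follows from Theorem \ref{thm:riesz}.

If $h_L-h_M\le h_{L'}-h_{M'}$ then $L+M'\subseteq L'+M$, and so $G(L)-G(M)\le G(L')-G(M')$. Hence $\Lambda(h_L-h_M)=G(L)-G(M)$ is a well-defined increasing functional on $E$, and it is linear because $G$ is. In particular $|\Lambda(u)|\le\Lambda(1)\|u\|_\infty$, so $\Lambda$ extends continuously to $C(\Sph^{d-1})$. The extension is positive, since if $u_k\in E$ converge to $u\ge0$ then so do $(u_k)_+\in E$. Theorem \ref{thm:riesz} now provides $\sigma$.
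\end{proof}

Let us pass to functions. Denote by $\lc_n$ the set of upper semi-continuous functions $f:\RR^n\to[0,\infty)$, not identically zero, for which $\log f$ is concave. The roles of Minkowski addition and dilation are played by
\[
(f\star g)(z)=\sup_{x+x'=z}f(x)g(x'),\qquad(\alpha\cdot f)(x)=f(x/\alpha)^\alpha .
\]
The support of $f$ is $K_f=\overline{\{f>0\}}$, and the support function of $f$ is
\[
h_f(y)=\sup_{x:\,f(x)>0}\bigl(\langle x,y\rangle+\log f(x)\bigr).
\]
A functional $F$ on $\lc_n$ is \emph{increasing} if $f\le g$ implies $F(f)\le F(g)$. It is \emph{linear} if
\[
F\bigl((\alpha\cdot f)\star(\beta\cdot g)\bigr)=\alpha F(f)+\beta F(g)
\]
whenever $\alpha,\beta>0$ and the function on the left lies in $\lc_n$. (One may also define $f\star g$ as the upper semi-continuous hull of the supremum above. Our proof works with either convention.) We write $f_i\uparrow f$ for increasing pointwise convergence.

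Our goal is a simple proof of the main result of Rotem's paper \cite{Rotem}, which is Theorem 1.8 there:

\begin{thm}[Rotem]\label{thm:main}
Suppose that $F:\lc_n\to(-\infty,\infty]$ is linear and increasing, and that:
\begin{enumerate}
\item\label{enu:finite} $F(f_0)<\infty$ for some $f_0\in\lc_n$ with $\int f_0>0$.
\item\label{enu:cont} $F(f_i)\to F(f)$ whenever $f_i,f\in\lc_n$ and $f_i\uparrow f$.
\end{enumerate}
Then there is exactly one pair of finite Borel measures, $\mu$ on $\RR^n$ with $\int|y|\dd\mu(y)<\infty$ and $\nu$ on $\Sph^{n-1}$, for which
\begin{equation}\label{eq:main}
F(f)=\int_{\RR^n}h_f\dd\mu+\int_{\Sph^{n-1}}h_{K_f}\dd\nu\qquad\text{for all }f\in\lc_n.
\end{equation}
In the other direction, for any such pair, \eqref{eq:main} defines a linear increasing functional with properties (\ref{enu:finite}) and (\ref{enu:cont}).
\end{thm}

The only earlier proof we know is the one in \cite{Rotem}. It uses the Legendre transform to move to convex functions of linear growth, extends $F$ to compactly supported perturbations of these (first smooth, then continuous), and obtains $\mu$ from the Riesz theorem on $\RR^n$. Cut-off arguments and uniform estimates at infinity then show that the remainder $F(f)-\int h_f\dd\mu$ is increasing and depends only on the asymptotic slopes of $h_f$, which are identified with $h_{K_f}$. At that point Theorem \ref{thm:bodies} in dimension $n$ gives $\nu$, and an approximation argument removes the growth restriction.

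We will instead use Theorem \ref{thm:bodies} at the very beginning, in dimension $n+1$. The exponential of the upper boundary of a convex body in $\RR^{n+1}$ is a log-concave function, so $F$ induces a functional on $\KK^{n+1}$. The measure representing this functional already encodes both $\mu$ and $\nu$. There is then no remainder to study, and the extension lemma, the cut-offs, the analysis at infinity and Legendre duality are all unnecessary.

The two correspondences behind this argument are known. Functionals on convex functions were pulled back to bodies in $\RR^{n+1}$ in the theory of valuations, by Alesker \cite{Alesker} and Knoerr \cite{Knoerr}. The latter also approximates functions by truncating epigraphs. The description through the boundary of the body, which is the one we use, is due to Knoerr and Ulivelli \cite{KU}. The identification of a pair $(\mu,\nu)$ with one measure on a closed hemisphere is taken from Section 4 of the work of Falah and Rotem \cite{FR} on the functional Minkowski problem. It rests on the cosmic closure of Rockafellar and Wets \cite{RW}, and related ideas were used by Ulivelli \cite{Ulivelli}. What we add is the observation that together they reduce Theorem \ref{thm:main} to the classical case.

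Section \ref{sec:hypographs} sets up the two correspondences, with proofs, and Section \ref{sec:proof} contains the proof of Theorem \ref{thm:main}. In Section \ref{sec:sc}, which is not needed for that proof, we deduce the representation theorem of \cite{Rotem} for super-coercive functions.

\section{Hypographs and measures on the hemisphere}\label{sec:hypographs}

From now on $B$ is the closed unit ball of $\RR^{n+1}=\RR^n\times\RR$, and $\Sph^n_+=\{(y,t)\in\Sph^n:\ t\ge0\}$ is the closed upper hemisphere. We identify its equator with $\Sph^{n-1}$.

\begin{defn}
For $f\in\lc_n$ and $L\in\KK^{n+1}$ put
\[
H_f=\{(x,s)\in\RR^{n+1}:\ e^s\le f(x)\},\qquad f_L(x)=\max\{e^s:\ (x,s)\in L\},
\]
where $\max\emptyset=0$. We write $\widehat f$ for the support function of the set $H_f$.
\end{defn}

Thus $H_f$ is the hypograph of $\log f$, and a function $f:\RR^n\to[0,\infty)$ lies in $\lc_n$ precisely when this hypograph is non-empty, closed and convex. Note that $L\subseteq M$ implies $f_L\le f_M$, and that $L\subseteq H_f$ implies $f_L\le f$.

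\begin{lem}\label{lem:bodies}
Let $L,M\in\KK^{n+1}$ and $\alpha,\beta>0$.
\begin{enumerate}
\item\label{enu:support} We have $f_L\in\lc_n$, and $\widehat{f_L}=h_L$ on $\Sph^n_+$.
\item\label{enu:sum} We have $f_{\alpha L+\beta M}=(\alpha\cdot f_L)\star(\beta\cdot f_M)$.
\item\label{enu:exhaust} For every $f\in\lc_n$ there are bodies $L_j\in\KK^{n+1}$ with $f_{L_j}\uparrow f$.
\end{enumerate}
\end{lem}

\begin{proof}
(\ref{enu:support}) The hypograph of $\log f_L$ is the sum of $L$ and the ray $\{0\}\times(-\infty,0]$, so it is closed and convex. The support function of the ray vanishes on $\Sph^n_+$.

(\ref{enu:sum}) At a point $z$, both sides equal the largest value of $e^{\alpha s+\beta s'}$ over all $(x,s)\in L$ and $(x',s')\in M$ with $\alpha x+\beta x'=z$.

(\ref{enu:exhaust}) Take $L_j=H_f\cap jB$, for all integers $j$ so large that this set is non-empty. The functions $f_{L_j}$ increase and are bounded by $f$. If $f(x)>0$, then $f_{L_j}(x)=f(x)$ as soon as $(x,\log f(x))\in jB$.
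\end{proof}

Next we rewrite \eqref{eq:main} as a single integral. Since $H_f$ projects onto $\{f>0\}$, the definitions give
\begin{equation}\label{eq:slices}
\widehat f(y,1)=h_f(y),\qquad\widehat f(y,0)=h_{K_f}(y).
\end{equation}
As a supremum of linear functions, $\widehat f$ is lower semi-continuous and bounded from below on $\Sph^n_+$. Every finite Borel measure $\sigma$ on $\Sph^n_+$ therefore defines a functional
\[
F_\sigma:\lc_n\to(-\infty,\infty],\qquad F_\sigma(f)=\int_{\Sph^n_+}\widehat f\dd\sigma .
\]

Let $w(y)=\sqrt{1+|y|^2}$. The map $T(y)=(y,1)/w(y)$ is a homeomorphism from $\RR^n$ onto $\Sph^n_+\setminus\Sph^{n-1}$, and a measure $\mu$ on $\RR^n$ has finite mass and finite first moment if and only if $w\mu$ is finite. Writing $T_\sharp$ for the push-forward, we see that
\[
(\mu,\nu)\mapsto\sigma=T_\sharp(w\mu)+\nu
\]
is a bijection from the pairs allowed in Theorem \ref{thm:main} onto the finite Borel measures on $\Sph^n_+$. By homogeneity $w(y)\widehat f(T(y))=\widehat f(y,1)$, so \eqref{eq:slices} yields
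\begin{equation}\label{eq:pair}
F_\sigma(f)=\int_{\RR^n}h_f\dd\mu+\int_{\Sph^{n-1}}h_{K_f}\dd\nu .
\end{equation}

The last assertion of Theorem \ref{thm:main} now takes the following form:

\begin{prop}\label{prop:converse}
Each $F_\sigma$ is linear and increasing, and has properties (\ref{enu:finite}) and (\ref{enu:cont}) of Theorem \ref{thm:main}.
\end{prop}

\begin{proof}
Monotonicity is clear. For (\ref{enu:finite}) take $f_0=f_B$, for which $F_\sigma(f_0)=\sigma(\Sph^n_+)$. For the other two claims, recall that a set and its closure have the same support function.

If $m=(\alpha\cdot f)\star(\beta\cdot g)$, then $\alpha H_f+\beta H_g$ is a subset of $H_m$ containing every $(x,s)$ with $e^s<m(x)$. It is therefore dense in $H_m$. This remains true if $m$ is replaced by its upper semi-continuous hull, as that only closes the hypograph. Hence $\widehat m=\alpha\widehat f+\beta\widehat g$, and $F_\sigma$ is linear.

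Likewise, if $f_i\uparrow f$, then the increasing union $\bigcup_iH_{f_i}$ is a subset of $H_f$ containing every $(x,s)$ with $e^s<f(x)$. Hence $\widehat{f_i}\uparrow\widehat f$. Since $\widehat{f_1}$ is bounded from below on $\Sph^n_+$, monotone convergence gives (\ref{enu:cont}).
\end{proof}

\section{The representation theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $F$ satisfy the assumptions. By \eqref{eq:pair} and Proposition \ref{prop:converse}, it remains to show that $F=F_\sigma$ for exactly one finite Borel measure $\sigma$ on $\Sph^n_+$. Set
\[
G(L)=F(f_L),\qquad L\in\KK^{n+1}.
\]
Then $G$ is increasing, and it is linear by Lemma \ref{lem:bodies}(\ref{enu:sum}).

We check that $G$ is finite. As $\int_{H_{f_0}}e^s\dd x\dd s=\int f_0>0$, the convex set $H_{f_0}$ has positive volume, so it contains a ball $p+rB$ with $r>0$. Then
\[
G(\{p\})+rG(B)=G(p+rB)\le F(f_0)<\infty .
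\]
Since $G$ never takes the value $-\infty$, we get $G(B)<\infty$. Every body $L$ lies in some $RB$, so $G(L)\le RG(B)<\infty$.

Theorem \ref{thm:bodies} now gives a finite Borel measure $\sigma$ on $\Sph^n$ with $G(L)=\int h_L\dd\sigma$ for all $L$. The vertical segment $I=\{0\}\times[-1,0]$ satisfies $f_I=f_{\{0\}}$, and therefore
\[
\int_{\Sph^n}\max(-t,0)\dd\sigma(y,t)=G(I)=G(\{0\})=0 .
\]
So $\sigma$ is concentrated on $\Sph^n_+$, and Lemma \ref{lem:bodies}(\ref{enu:support}) shows that $F(f_L)=F_\sigma(f_L)$ for all $L$. Given any $f\in\lc_n$, use Lemma \ref{lem:bodies}(\ref{enu:exhaust}) to choose $f_{L_j}\uparrow f$. Both $F$ and $F_\sigma$ have property (\ref{enu:cont}), so
\[
F(f)=\lim_{j\to\infty}F(f_{L_j})=\lim_{j\to\infty}F_\sigma(f_{L_j})=F_\sigma(f).
\]

Finally, if also $F=F_\tau$, then $G(L)=F_\tau(f_L)=\int h_L\dd\tau$ for all $L$, and $\tau=\sigma$ by the uniqueness in Theorem \ref{thm:bodies}.
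\end{proof}

Rotem notes that his theorem also holds on two smaller classes: the coercive functions $\lc_n^c$, for which $-\log f(x)\to\infty$ as $|x|\to\infty$, and the super-coercive functions $\lc_n^{sc}$, for which $-\log f(x)/|x|\to\infty$. The proof above covers these versions without change. Apart from $f_0$ and $f$, it evaluates $F$ only at the functions $f_L$, which have compact support and so belong to both classes.

\section{Finite functionals on super-coercive functions}\label{sec:sc}

The following is Theorem 1.7 of \cite{Rotem}, where it receives a separate proof. We derive it from Theorem \ref{thm:main} by showing that property (\ref{enu:cont}) is automatic.

\begin{thm}[Rotem]\label{thm:sc}
For every linear increasing $F:\lc_n^{sc}\to\RR$ there is exactly one finite, compactly supported Borel measure $\mu$ on $\RR^n$ with $F(f)=\int h_f\dd\mu$ for all $f\in\lc_n^{sc}$.
\end{thm}

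Here we do use Legendre duality (see Chapter 11 of \cite{RW}): the map $f\mapsto h_f$ is an order isomorphism from $\lc_n^{sc}$ onto the finite convex functions on $\RR^n$, which turns $\star$ and $\cdot$ into the pointwise operations. We also borrow from \cite{Rotem} the idea of comparing with a rapidly growing convex function.

\begin{proof}
First observe that every locally bounded $u:\RR^n\to[0,\infty)$ satisfies $u\le h_g$ for some $g\in\lc_n^{sc}$. Indeed, if $c_k=\sup_{|y|\le k}u(y)$, then the locally finite sum $\sum_{k\ge1}c_k\,(|y|-k+2)_+$ is a finite convex majorant of $u$.

Suppose that $f_i\uparrow f$ in $\lc_n^{sc}$. By \eqref{eq:slices} and the proof of Proposition \ref{prop:converse} we have $h_{f_i}\uparrow h_f$, and these functions are continuous. By Dini's theorem there are indices $i_k$ with $h_f-h_{f_{i_k}}\le1/k$ on $\{|y|\le k\}$. The function $u=\sup_kk\,(h_f-h_{f_{i_k}})$ is then locally bounded, so $u\le h_g$ for some $g\in\lc_n^{sc}$. This means that $f\le f_{i_k}\star(\frac1k\cdot g)$, whence $F(f)\le F(f_{i_k})+F(g)/k$ for all $k$. As the numbers $F(f_i)$ increase and are at most $F(f)$, property (\ref{enu:cont}) follows.

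Property (\ref{enu:finite}) is trivial, so Theorem \ref{thm:main} for the class $\lc_n^{sc}$ represents $F$ by a unique pair $(\mu,\nu)$. For $f(x)=e^{-|x|^2}$ we have $h_{K_f}\equiv\infty$ on $\Sph^{n-1}$ while $F(f)<\infty$, so $\nu=0$. Finally, let $A_k=\{k\le|y|<k+1\}$ and let $u=\sum\oo_{A_k}/\mu(A_k)$, the sum being over the integers $k\ge0$ with $\mu(A_k)>0$. Choosing $g\in\lc_n^{sc}$ with $u\le h_g$, we find that the number of such $k$ is $\int u\dd\mu\le F(g)<\infty$. Hence $\mu$ has compact support.
\end{proof}

\end{document}
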